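\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb R}\def\zz{\mathbb Z}\def\nn{\mathbb N}\def\cc{\mathbb C}
\def\la{\lambda}\def\ka{\kappa}\def\ga{\gamma}\def\eps{\varepsilon}
\def\mch{\mathcal H}\def\mcd{\mathcal D}\def\mcu{\mathcal U}
\def\mcp{\mathcal P}\def\mca{\mathcal A}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}

\title{On global monodromy coordinates and self-similarity of the phase-lock
areas in a model of Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

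\begin{abstract}
The overdamped Josephson junction is modeled by flows on the two-torus that
depend on parameters $(B,A;\omega)$ and are equivalent to real special double
confluent Heun equations. We solve the inverse monodromy problem for these
equations globally. Three functions $p,q,t$ of the monodromy data map the whole
parameter space diffeomorphically onto an explicit domain in $\rr^3$, and they
take a natural volume to the Euclidean one. In these coordinates the half-trace
of the monodromy is
$$\cos\pi(p+q)+\frac{2\pi^2e^t}{\Gamma(1-p)\Gamma(1-q)}.$$
Consequently each component of the interior of a three-dimensional phase-lock
area is given by an explicit inequality over one tile of a standard parquet. For
every $\omega$ the functions $p,q$ form a chart on the upper part of the planar
portrait. In this chart the phase-lock areas grow monotonically as $\omega$
decreases, from straight lines to the full parquet. We also solve the
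self-similarity problem of Bibilo and Glutsyuk. The Poincar\'e map of their
Painlev\'e 3 foliation is defined exactly where $p,q>0$, it is a translation
there, and it sends each component of a phase-lock area, starting from the
second one, onto the next.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

We study the family of differential equations on the two-torus
\begin{equation}\label{jos}
\frac{d\theta}{d\tau}=\frac1\omega(\cos\theta+B+A\cos\tau),\qquad
B\in\rr,\quad A,\omega>0 .
\end{equation}
It is the standard model of an overdamped Josephson junction driven by a harmonic
current. By results of V.\,M.\,Buchstaber and S.\,I.\,Tertychnyi \cite{BT1,BT2},
it is equivalent to the special double confluent Heun equations
\begin{equation}\label{heun}
z^2w''+\big((l+1)z+\mu(1-z^2)\big)w'+\big(\la-\mu(l+1)z\big)w=0
\end{equation}
with
\begin{equation}\label{par}
l=\frac B\omega,\qquad \mu=\frac A{2\omega},\qquad
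\ka:=\la+\mu^2=\frac1{4\omega^2}.
\end{equation}
A central problem about the model, which motivates the paper \cite{GN} of
A.\,A.\,Glutsyuk and I.\,V.\,Netay, is to describe its phase-lock areas and the way
they change with $\omega$. Earlier results mostly concern distinguished curves in
the parameter space (constrictions, spectral curves) or limiting regimes. Here we
straighten the entire three-dimensional portrait by one change of coordinates.

Subsection 1.1 fixes the notation. Subsection 1.2 contains the main result,
Theorem \ref{main}: the monodromy data give global coordinates on the space of real
equations (\ref{heun}), with an explicit range. In Subsection 1.3 we describe the
phase-lock areas and their evolution in these coordinates. In Subsection 1.4 we
state the self-similarity theorem. Related work is discussed in Subsection 1.5.

\subsection{Phase-lock areas and the associated linear system}

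The {\it rotation number} of (\ref{jos}) is
$\rho=\lim_{\tau\to+\infty}\theta(\tau)/\tau$. Its level sets have interior points
only for integer values \cite{BKT}. They are the {\it phase-lock areas}
$L_n=\{\rho=n\}$, and $L_n(\omega)$ denotes the slice of $L_n$ at a fixed frequency.
Each slice is an infinite chain of domains \cite{KR}. Consecutive domains meet at
{\it constrictions}, the parameters for which the period map of (\ref{jos}) is the
identity. The constrictions of $L_n$ lie in the plane $l=n$ \cite{BiG}.

We work in the parameter spaces
$$\mch=\{(l,\mu,\ka)\in\rr^3\mid\mu>0\},\qquad \mch_+=\mch\cap\{\ka>0\}.$$
The second one is the parameter space of (\ref{jos}). Let $r^2=\ka$, with $r>0$ on
$\mch_+$, and consider the system
\begin{equation}\label{sys}
u'=-Wu-rv,\quad v'=ru+Wv;\qquad W=\Omega',\quad \Omega(x)=\frac{lx}2+\mu\sinh x .
\end{equation}
For $z=e^x$ the function $w=e^{\mu z-\Omega}v$ solves (\ref{heun}). Let $\Delta$ be
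half the trace of the {\it monodromy operator} $Y(x)\mapsto Y(x+2\pi i)$ on solutions
$Y=(u,v)$. For $\ka>0$ and $x=i\tau$ the system preserves the real plane $u=\bar v$,
and there $\theta=2\arg v$ solves (\ref{jos}). Hence, by Floquet theory,
\begin{equation}\label{floq}
\Delta=\cos\pi\rho\in(-1,1)\ \text{ if }\rho\notin\zz,\qquad
(-1)^\rho\Delta\geqslant1\ \text{ if }\rho\in\zz .
\end{equation}

\subsection{Global monodromy coordinates}

For each $j\in\zz$ system (\ref{sys}) has a unique solution $f_j$ such that
\begin{equation}\label{asy}
f_j=\begin{cases}e^{-\Omega}\big((1,0)+O(e^{-x})\big),& j\text{ even},\\
e^{\Omega}\big((0,1)+O(e^{-x})\big),& j\text{ odd},\end{cases}
\end{equation}
as $\re x\to+\infty$ in the strip $|\im x-\pi j|<\frac{3\pi}2$. Let $\sigma_1$ be the
interchange of $u$ and $v$. Then $g_j(x)=\sigma_1f_{-j}(-x)$ is also a solution. Write
$[f,g]=\det(f,g)$ for the Wronskian, and set
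$$Q_+=[f_0,g_0],\quad Q_-=[g_1,f_1],\quad Q=Q_+Q_-,\quad
E=\frac{e^{-\pi il}}{r}[f_0,g_{-1}].$$
These are entire functions of $\ka$. We will see that $E$ has no zeros in $\mch$, and
that for $\ka=0$ it equals $\pi iH^{(1)}_l(2\mu)$, where $H_l^{(1)}=J_l+iY_l$ is the
Hankel function. Define $p,q,t$ by
\begin{equation}\label{pqt}
p=\frac1\pi\arg E,\qquad q=p+l,\qquad e^{-t}=\Gamma(p)\Gamma(q)Q .
\end{equation}
We take the continuous branch of $p$ with $0<p<1$ for $\ka=0$, $l\geqslant0$, $\mu<1$.
We will also see that the last product in (\ref{pqt}) extends to a positive analytic
function on $\mch$.

\begin{definition}\label{defd}
Consider the following functions on $\rr^3_{(p,q,t)}$:
\begin{equation}\label{trace}
Q=\frac{e^{-t}}{\Gamma(p)\Gamma(q)},\qquad
\Delta=\cos\pi(p+q)+\frac{2\pi^2e^t}{\Gamma(1-p)\Gamma(1-q)} .
\end{equation}
Let $\mcd\subset\rr^3$ be the set that is invariant under $p\leftrightarrow q$ and whose
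part with $l=q-p\geqslant0$ consists of the points satisfying one of the conditions

(a) $p>0$;

(b) $p\leqslant0$, $q>\{l/2\}$ and $Q<1$;

(c) $q\leqslant\{l/2\}$ and $\Delta>1$.

\noindent Here $\{l/2\}$ is the fractional part of $l/2$.
\end{definition}

\begin{theorem}\label{main}
1) The map $(l,\mu,\ka)\mapsto(p,q,t)$ is an analytic diffeomorphism of $\mch$ onto
$\mcd$. It sends $\mch_+$ onto $\mcd\cap\{Q<1\}$.

2) The half-trace of the monodromy is the function $\Delta$ from (\ref{trace}).

3) One has $\partial p/\partial\ka<0$ everywhere, and for each fixed $l$
\begin{equation}\label{area}
dp\wedge dt=2\,\frac{d\mu}\mu\wedge d\ka .
\end{equation}
In particular, on $\mch_+$ one has $dp\,dq\,dt=\dfrac{dB\,dA\,d\omega}{A\omega^4}$.
\end{theorem}

The numbers $Q$ and $e^{2\pi iq}$ are cross-ratios of the lines spanned by the $f_j$ and
$g_j$, and the choice of the branch of $p$ plays the role of an oscillation number.
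Thus Theorem \ref{main} says which monodromy data are realized by real equations
(\ref{heun}), and it lists the equations realizing them. It is proved in Sections 2
and 3.

\begin{remark}
For $\ka<0$ and $x=i\tau$, system (\ref{sys}) is the Schr\"odinger equation of a
harmonically driven two-level system. There $Q>1$, and (\ref{trace}) reads
$\Delta=Q^{-1}\cos\pi l+(1-Q^{-1})\cos\pi(p+q)$. This has the form of the
Landau--Zener--St\"uckelberg approximation \cite{SAN}. In our coordinates it is exact.
\end{remark}

\subsection{The exact parquet and its evolution}

Set $I_0=(-\infty,1)$ and $I_j=(j,j+1)$ for $j\in\nn$. The {\it tile} $T_{jk}$,
$j,k\geqslant0$, is the set of points of $\mch_+$ with $(p,q)\in I_j\times I_k$.

\begin{theorem}\label{parq}
1) Let $n=k-j$. On $T_{jk}$ one has $|\rho-n|<1$, and $\rho=n$ if and only if
\begin{equation}\label{lock}
\pi^2e^t\geqslant|\Gamma(1-p)\Gamma(1-q)|\,\sin^2\frac{\pi(p+q-n)}2 .
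\end{equation}

2) Let $K_{jk}\subset T_{jk}$ be defined by strict inequality in (\ref{lock}). The sets
$K_{jk}$ with $k-j=n$ are exactly the connected components of the interior of $L_n$.

3) The constrictions are the points of $\mch_+$ with $p,q\in\nn$. For $l\in\nn$ the
points of $\mch_+$ lying on the $l$-th spectral curve form the $l$ lines
$(p,q)=(k-l,k)$, $k=1,\dots,l$.
\end{theorem}

The $l$-th {\it spectral curve} is the locus where (\ref{heun}), with $l$ replaced by
$-l$, has a polynomial solution \cite{BT1,GN}.

Call $\mcu=\mch_+\cap\{p>0,\ q>0\}$ the {\it upper domain}. It contains all the
constrictions and all the components $K_{jk}$ with $j,k\geqslant1$, that is, all but the
lowest component of each $L_n$. On $\mcu$ set
$$h=-\log Q=t+\log\big(\Gamma(p)\Gamma(q)\big).$$
By Theorem \ref{main}, $(p,q,h)$ is a diffeomorphism of $\mcu$ onto $\rr_+^3$. Let
$\mcu_\omega\subset\rr^2_{(B,A)}$ be the slice of $\mcu$ at frequency $\omega$.

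\begin{theorem}\label{evol}
1) For every $\omega>0$ the set $\mcu_\omega$ meets each vertical line in a ray, and
$(p,q)$ is an analytic diffeomorphism of $\mcu_\omega$ onto $\rr_+^2$. Let
$h_\omega(p,q)$ be the function $h$ written in this chart.

2) Let $j,k\geqslant0$ and $p'=p-j$, $q'=q-k$. In the square $0<p',q'<1$ the area
$L_{k-j}(\omega)$ is given by
\begin{equation}\label{lens}
\Big|\sin\frac{\pi(q'-p')}2\Big|\leqslant
\sqrt{1-e^{-h_\omega(p,q)}}\;\sin\frac{\pi(p'+q')}2 .
\end{equation}

3) As $\omega$ decreases from $\infty$ to $0$, the number $h_\omega(p,q)$ increases
strictly from $0$ to $\infty$. Hence the sets (\ref{lens}) are nested: they grow from
the diagonal of the square and exhaust the square.

4) One has $h_\omega(p+c,q+c)<h_\omega(p,q)$ for all $c>0$. Hence each set (\ref{lens}),
translated by $(1,1)$, contains the next one.
\end{theorem}

So the parquet is present at every frequency, and only the extent to which the
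phase-lock areas fill its squares depends on $\omega$. The gaps obey an exact sum rule.

\begin{corollary}\label{vol}
For all $j,k\geqslant0$ the set of points of $T_{jk}\cap\,\mcu$ with $\rho\notin\zz$ has
volume
$$\iiint\frac{dB\,dA\,d\omega}{A\omega^4}=\frac{7\zeta(3)}{\pi^2}.$$
\end{corollary}

Theorems \ref{parq}, \ref{evol} and Corollary \ref{vol} are proved in Section 4.

\subsection{Self-similarity}

In numerical pictures the successive components of a phase-lock area look alike.
Yu.\,P.\,Bibilo and A.\,A.\,Glutsyuk \cite[Section 6]{BiG} proposed an explanation. Set
$a=2r=\omega^{-1}$ and $s=2\mu$, and include (\ref{jos}) in the family
$$\frac{d\theta}{d\tau}=\nu+a\cos\theta+s\cos\tau+s\xi\cos(\theta-\tau),\qquad
\nu=l+a\xi,$$
as the hyperplane $\xi=0$. (Our $\xi$ is their $2\chi$.) The rotation number is constant
along solutions of the isomonodromic system
\begin{equation}\label{iso}
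s\frac{d\xi}{ds}=a-\nu\xi,\qquad s\frac{da}{ds}=a\nu-s^2\xi,\qquad l=\mathrm{const},
\end{equation}
and $a/(s\xi)$ satisfies a Painlev\'e 3 equation.

Start at a point $X=(l,a_0,s_0)$ of $\mch_+$ with $\xi=0$. Suppose that the solution of
(\ref{iso}) stays finite up to a next zero $s_1>s_0$ of $\xi$. Then $a(s_1)<0$, and the
{\it Poincar\'e map} is $\mcp(X)=(l,|a(s_1)|,s_1)$. The sign of $a$ is immaterial, since
it is reversed by $\theta\mapsto\theta+\pi$.

The following questions are posed in \cite[Subsection 1.1]{G23}, see also
\cite[Problems 6.11--6.13]{BiG}. Where are $\mcp$ and its iterates defined? Does $\mcp$
send each component of a phase-lock area, starting from the second one, to the next?
Does it send each curve of constrictions to the next? In \cite{G23} the map $\mcp$ was
shown to exist near the plane $a=0$ and to act in this way on the germs of constriction
curves at that plane. We answer all three questions.

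\begin{theorem}\label{self}
The map $\mcp$ is defined at $X\in\mch_+$ if and only if $X\in\mcu$. On $\mcu$ it is the
translation
$$\mcp:(p,q,h)\mapsto(p+1,q+1,h).$$
In particular, all its iterates are defined on $\mcu$, and it preserves the volume from
Theorem \ref{main}. It maps $K_{jk}$ onto $K_{j+1,k+1}$ and the constriction curve
$\{p=j,\,q=k\}$ onto $\{p=j+1,\,q=k+1\}$ for all $j,k\geqslant1$. If $\min(j,k)=0$, it
maps $K_{jk}\cap\,\mcu$ onto $K_{j+1,k+1}$.
\end{theorem}

Theorem \ref{self} is proved in Section 5.

\subsection{Historical remarks}

The spectral curves were introduced in \cite{BT1}. Their irreducibility was proved in
\cite{GN}, and the genus formula conjectured there was proved in \cite{G24}. The
three-term recurrences for entire solutions of (\ref{heun}) were studied in
\cite{BT2,BG}. The transition matrix between the canonical solutions at $0$ and $\infty$
was applied to this model in \cite{G19}. In \cite{BiG} a transition cross-ratio serves
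as a local coordinate on constriction curves; our coordinates are a global,
three-dimensional counterpart. A numerical study of the isomonodromic transport of
constrictions is given in \cite{Te}.

A parquet structure in the limit $\omega\to0$ was first seen numerically. Exponential
smallness of the gaps was proved in \cite{KRS}, and convergence to a parquet near
$(B,A)=(0,1)$ in \cite{G26}. Leading WKB asymptotics of the boundaries were given in
\cite{Al}. Our results are of a different kind: they hold at all frequencies, but they
do not provide asymptotics of the coordinates themselves.

The proofs use several known ideas. Functional relations between spectral determinants
and Stokes multipliers, such as (\ref{rel}) below, are the basis of the ODE/IM
correspondence; see \cite{DT}, and \cite{FGS} for double confluent Heun equations. The
cubic (\ref{cubic}) is a form of the monodromy surface of Painlev\'e 3, see \cite{BLMP}.
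Identity (\ref{area}) is an instance of the symplectic nature of the monodromy map
\cite{Bo}; we prove it directly. The Gamma factors in (\ref{pqt}) imitate those of
uniform WKB formulas. The closest global result known to us is due to M.\,Guest and
C.\,Hertling \cite{GH}. They describe the real zeros and poles of real solutions of the
equation $P_{III}(0,0,4,-4)$ in terms of monodromy. Statement 1) of Theorem \ref{main} is
also in the spirit of Klein's oscillation theorem.

\section{Canonical solutions and their Wronskians}

\subsection{Functional relations}

Existence and uniqueness of the $f_j$ are classical \cite{Si}. They are holomorphic in
$(l,\mu,r)$ for $\mu$ near $\rr_+$. The asymptotics (\ref{asy}) is uniform in closed
substrips and locally uniform in the parameters, so it may be differentiated in the
parameters. From (\ref{asy}) and the definition of $g_j$ we get
\begin{equation}\label{basic}
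\begin{gathered}
{}[f_0,f_{\pm1}]=[f_2,f_1]=[g_{\pm1},g_0]=1,\qquad [f_j,g_k]=[f_{-k},g_{-j}],\\
f_{j+2}(x+2\pi i)=e^{-(-1)^j\pi il}f_j(x).
\end{gathered}
\end{equation}
Set $Z_\pm=[f_0,g_{\pm1}]$. Then $E=e^{-\pi il}Z_-/r$, and we put $E^*=e^{\pi il}Z_+/r$. By
(\ref{basic}), with suitable normalized Stokes multipliers $C_\pm$,
\begin{equation}\label{lin}
\begin{aligned}
f_1-f_{-1}&=2irC_-f_0,&\qquad f_0-f_2&=2ire^{-\pi il}C_+f_1,\\
g_0&=Q_+f_1-Z_-f_0,& g_1&=Q_-f_0+Z_+f_1 .
\end{aligned}
\end{equation}

\begin{proposition}\label{prel}
1) The functions $Q_\pm$, $C_\pm$, $E$, $E^*$ and their $\mu$-derivatives are entire in
$\ka$, of order at most $\frac12$. On $\mch$ the functions $Q_\pm$, $C_\pm$ are real and
$E^*=\bar E$.

2) One has
\begin{equation}\label{rel}
\begin{aligned}
Q+\ka EE^*&=1,&\quad \Delta&=\cos\pi l+2\ka C_+C_-,\\
2iC_+Q_-&=E-E^*,& 2iC_-Q_+&=e^{\pi il}E-e^{-\pi il}E^* .
\end{aligned}
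\end{equation}

3) The change $l\mapsto-l$ interchanges $Q_+$ with $Q_-$ and $C_+$ with $C_-$, and it
replaces $E$ by $e^{\pi il}E$.

4) For $\ka=0$ one has $Q_\pm=1$, $E=\pi iH_l^{(1)}(2\mu)$ and $C_+=\pi J_l(2\mu)$.

5) The function $E$ has no zeros in $\mch$.
\end{proposition}

\begin{proof}
The substitution $(u,v)(x)\mapsto(v,-u)(x+\pi i)$ preserves Wronskians and sends
(\ref{sys}) to the system with $-l$. Mark the solutions of the latter by a tilde. Then
$f_j$ goes to $(-1)^{j+1}e^{-(-1)^j\pi il/2}\tilde f_{j-1}$ and $g_1$ goes to
$-e^{-\pi il/2}\tilde g_0$. This gives 3).

The symmetry $(u,v,r)\mapsto(u,-v,-r)$ shows that $Q_\pm$ are even in $r$, while $Z_\pm$
and $rC_\pm$ are odd. For real parameters, $\overline{f_j(\bar x)}=f_{-j}(x)$. To estimate
the order, put $(U,V)=e^\Omega f_0$. Then
\begin{equation}\label{UV}
U'=-rV,\qquad V'=2WV+rU,
\end{equation}
and hence
$$V(x)=-r\int_x^{+\infty}e^{2\Omega(x)-2\Omega(y)}U(y)\,dy,\qquad
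U(x)=1+r\int_x^{+\infty}V(y)\,dy .$$
Since $\int_x^{+\infty}|e^{2\Omega(x)-2\Omega(y)}|dy=O(e^{-x})$, successive approximations
give $U,V=O(1)$ for $x\geqslant2\log|r|+\mathrm{const}$, when $|r|$ is large. As $\re W$
is bounded from below on $\rr$, Gronwall's inequality then gives
$|f_0|\leqslant\exp O(|r|\log|r|)$ on compact sets of $x$, locally uniformly in complex
$\mu$. The same follows for all $f_j$ by the symmetries above, and for the
$\mu$-derivatives by Cauchy's estimate. This proves 1).

The first relation in (\ref{rel}) is $[g_1,g_0]=1$. The last two are obtained by taking
the Wronskians of the Stokes relations in (\ref{lin}) with $g_1$ and $g_0$. Here
$[f_{\pm1},g_0]=Z_\mp$ by (\ref{basic}), and a shift by $2\pi i$ gives
$[f_2,g_1]=e^{-2\pi il}Z_-$. By (\ref{basic}) and (\ref{lin}), the monodromy operator $M$
acts by
\begin{equation}\label{mon}
Mf_1=e^{\pi il}(f_1-2irC_-f_0),\qquad Mf_0=e^{-\pi il}(f_0+2irC_+Mf_1).
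\end{equation}
This gives the formula for $\Delta$.

Expanding $f_0$ and $g_{-1}$ to first order in $r$, we find
$Z_-=r\int_{-\infty-\pi i}^{+\infty}e^{-2\Omega}dx+O(r^3)$. By Schl\"afli's representation
\cite[\S6.21]{Wa} this integral equals $\pi ie^{\pi il}H_l^{(1)}(2\mu)$. Together with
(\ref{rel}) this gives 4).

Suppose that $E=0$ at a point of $\mch$. Then $\ka\neq0$, because $J_l$ and $Y_l$ have no
common zeros. Also $E^*=0$, so $Q=1$ and $C_+=0$ by (\ref{rel}). Thus $f_0=f_2$, and $f_0$
is proportional to $g_1$. Hence $(U,V)$ is $2\pi i$-periodic and bounded as
$\re x\to\pm\infty$. By Liouville's theorem $(U,V)\equiv(1,0)$, and (\ref{UV}) gives
$r=0$, a contradiction.
\end{proof}

So $p$ and $q$ are analytic on $\mch$, the change $l\mapsto-l$ interchanges them, and
\begin{equation}\label{real}
Q=1-\ka|E|^2,\qquad C_+Q_-=|E|\sin\pi p,\qquad C_-Q_+=|E|\sin\pi q .
\end{equation}
For $\ka=0$ the Wronskian of the Bessel functions gives
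\begin{equation}\label{bes}
\mu\im(\bar E\,\partial_\mu E)=2\pi .
\end{equation}
Thus $p(l,\mu,0)$ is increasing in $\mu$. For $l\geqslant0$ it runs from $0$ to $\infty$.

\begin{lemma}\label{small}
Fix $l\geqslant0$.

1) The function $\mu^{-l}C_+$ extends analytically to $\mu=0$, and it equals
$\pi/\Gamma(l+1)$ at $\mu=\ka=0$.

2) If $0\leqslant r\leqslant l/2+\mu$, then $Q_+>0$. If moreover $l>0$ and $\mu$ is small,
then $Q_+\geqslant c\,\mu^l\log(1/\mu)$ with $c=c(l)>0$.
\end{lemma}

\begin{proof}
In the variable $y=\mu e^x$ one has $2W=l+y+\mu^2/y$. The system is now holomorphic in
$\mu^2$ at $\mu=0$, and its leading term at $y=\infty$ is fixed. Its canonical solutions
are $\mu^{-l/2}f_j$ for even $j$ and $\mu^{l/2}f_j$ for odd $j$. This and Proposition
\ref{prel} give 1).

Let $f_0=(u,v)$, $\alpha=u+v$, $\beta=u-v$. Then $Q_+=\alpha(0)\beta(0)$ and
$$\alpha'=-(W-r)\beta,\qquad\beta'=-(W+r)\alpha .$$
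Both functions are positive near $+\infty$, and $W\geqslant r\geqslant0$ on $\rr$. So they
are positive and non-increasing on $\rr$. Take $x_1=\log(y_1/\mu)$ with $y_1$ large and
fixed. By the first paragraph, $\alpha(x_1)\geqslant c_1\mu^{l/2}$ for small $\mu$, with
$c_1>0$. It remains to note that $\alpha(0)\geqslant\alpha(x_1)$ and
$\beta(0)\geqslant\frac l2x_1\alpha(x_1)$.
\end{proof}

\subsection{Zeros of $Q_\pm$ and $C_\pm$}

For real $r$ and $x$ write $f_0=R(\cos\vartheta,\sin\vartheta)$ with $R>0$ and
$\vartheta(+\infty)=0$. Since $[f_0,\partial_rf_0]'=R^2$, we have
\begin{equation}\label{pruf}
R^2(0)\,\partial_r\vartheta(0)=-\int_0^{+\infty}R^2dx<0,\qquad
Q_+=R^2(0)\cos2\vartheta(0).
\end{equation}
Also $\vartheta\equiv0$ for $r=0$.

\begin{proposition}\label{pzer}
Let $l\in\rr$ and $\mu>0$.

1) The zeros of $Q_\pm$ in the $\ka$-plane are simple and form a sequence
$0<\ka_0^\pm<\ka_1^\pm<\cdots$. One has
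\begin{equation}\label{prod}
Q_\pm=\prod_{j\geqslant0}(1-\ka/\ka_j^\pm).
\end{equation}
At $\ka=\ka_j^+$ the number $q$ is an integer of the same parity as $j$.

2) The zeros of $C_\pm$ form a real sequence $\ga_1^\pm>\ga_2^\pm>\cdots$ tending to
$-\infty$. All $\ka_j^\pm$ and $\ga_k^\pm$ are analytic in $(l,\mu)$.

3) One has $\ga_1^\pm<\ka_0^\mp$. For $l\geqslant0$ also
$\ga_1^-<(l/2+\mu)^2<\ka_0^+$.

4) As $\mu\to\infty$, each of $\ka_j^\pm/\mu^2$ and $\ga_k^\pm/\mu^2$ tends to $1$. As
$\mu\to0$, one has $\limsup\ka_j^\pm\leqslant l^2/4$, and $\ga_k^\pm\to-k^2$ if $l=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prel}, statement 3), the functions with index $-$ are obtained from
those with index $+$ by changing the sign of $l$.

1) One has $Q_+=0$ if and only if (\ref{sys}) has a solution decaying at both ends of
$\rr$. This means that $\ka$ is an eigenvalue of the operator $D^*D$ in $L^2(\rr)$, where
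$D=\frac d{dx}+W$; the eigenfunction is $u$. This Schr\"odinger operator has discrete
spectrum, which is positive because $e^{-\Omega}\notin L^2$. By (\ref{pruf}) the zeros are
simple, and $\vartheta(0)=-\frac\pi4-\frac{\pi j}2$ at $\ka_j^+$. At that point
$g_0=(-1)^{j+1}f_0$, and so $r|E|e^{\pi iq}=Z_-=(-1)^j$ by (\ref{lin}). Formula
(\ref{prod}) is Hadamard's factorization.

2) Let $r\ne0$. Then $C_+=0$ if and only if $f_0=f_2$, that is, if and only if $(U,V)$
is an entire function of $e^{-x}$. Substitute
$$V=\sum_{n\geqslant1}y_n(-e^{-x})^n,\qquad U=1+r\sum_{n\geqslant1}\frac{y_n}n(-e^{-x})^n$$
in (\ref{UV}). We get $y_1=r/\mu$ and
\begin{equation}\label{rec}
\mu(y_{n+1}+y_{n-1})=\Big(n+l+\frac\ka n\Big)y_n,\qquad n\geqslant1,\quad y_0=0 .
\end{equation}
In the variables $y_n/\sqrt n$ this is the eigenvalue problem, with eigenvalue $\ka$, for
the Jacobi matrix with diagonal entries $-n(n+l)$ and off-diagonal entries
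$\mu\sqrt{n(n+1)}$. The off-diagonal part is a relatively compact perturbation. So the
operator is self-adjoint and bounded from above, and its spectrum is discrete, simple
and analytic in $(l,\mu)$. By (\ref{rec}) its eigenvectors decay faster than any geometric
progression. Thus the non-zero zeros of $C_+$ are exactly its non-zero eigenvalues. The
same holds at $\ka=0$, where the decaying solution of the recurrence is $J_{l+n}(2\mu)$.

3) We may assume that $\ga_1^+>0$. The top eigenvector has $y_n>0$ for all $n\geqslant1$.
Hence for $\ka=\ga_1^+$ the second component of $f_0$ on the line $\im x=\pi$ is a
constant multiple of a positive function. This function is unbounded at $+\infty$, and it
solves the equation $D^*Du=\ka u$ with $-l$ in place of $l$. By Sturm's theorem a
zero-free solution exists only for $\ka\leqslant\ka_0^-$. For $\ka=\ka_0^-$ it must be the
ground state, which is bounded. Hence $\ga_1^+<\ka_0^-$.

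Let $l\geqslant0$. The inequality for $\ka_0^+$ follows from Lemma \ref{small}. If
$r\geqslant l/2+\mu$, then $n-l+\ka/n\geqslant2r-l\geqslant2\mu$. In this case (\ref{rec})
with $-l$ has no non-zero solution in $\ell^2$, since $\sum y_ny_{n+1}<\sum y_n^2$.

4) We use the min-max principle. Fixed test functions supported near $x=0$ give
$\limsup\ka_j^\pm/\mu^2\leqslant1$ as $\mu\to\infty$. The Rayleigh quotient of (\ref{rec}) is
$$\Big(2\mu\sum y_ny_{n+1}-\sum(n+l)y_n^2\Big)\Big/\sum\frac{y_n^2}n .$$
Take the indicator sequences of $k$ non-adjacent blocks of length $N$, at bounded distance
from $n=\mu$. On their span the quotient is $\mu^2(1-2/N+o(1))$. So
$\liminf\ga_k^\pm/\mu^2\geqslant1$, and 3) gives both limits.

As $\mu\to0$, one has $\|D\phi\|^2\to\|\phi'\|^2+\frac{l^2}4\|\phi\|^2$ for compactly
supported $\phi$. Slowly varying test functions give the bound on $\ka_j^\pm$. The last
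assertion follows by setting $\mu=0$ in the Jacobi matrix.
\end{proof}

\section{Global coordinates. Proof of Theorem \ref{main}}

The proof has three steps. We first compute the Jacobian of the monodromy map. Next we
show that $p$ is monotone in $\ka$, which together with the first step gives injectivity.
Finally we find the image.

\subsection{The area identity}

\begin{proposition}\label{parea}
For fixed real $l$, for $\mu>0$ and for all $\ka\in\cc$,
\begin{equation}\label{jac}
\mu\,(\partial_\mu Z_+\,\partial_\ka Z_--\partial_\ka Z_+\,\partial_\mu Z_-)=-2\pi i\,Q .
\end{equation}
Consequently, at the points of $\mch$ where $Q\neq0$,
\begin{equation}\label{area0}
dp\wedge d\log|Q|=-2\,\frac{d\mu}\mu\wedge d\ka .
\end{equation}
\end{proposition}

We will show that the quotient of the two sides of (\ref{jac}) is an entire function of
small order without zeros. The absence of zeros comes from the following lemma.

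\begin{lemma}\label{imm}
Let $l\in\rr\setminus\zz$, $\mu>0$ and $r\in\cc\setminus\{0\}$. Then the differential of the
map $(\mu,r)\mapsto(Z_+,Z_-,\Delta)$ is injective on $\cc^2$.
\end{lemma}

\begin{proof}
Let $\delta$ be the derivative along a vector $(\delta\mu,\delta r)$ in the kernel. Put
$c_\pm=rC_\pm$. By (\ref{rel}), $\delta$ annihilates the four products $c_+c_-$, $c_+Q_-$,
$Q_+c_-$, $Q_+Q_-$. Both vectors $(c_\pm,Q_\pm)$ are non-zero. Indeed, otherwise
$c_+Q_-=c_-Q_+=0$, which for $l\notin\zz$ implies $Z_\pm=0$ and $Q=1$, whereas $Q=0$. The
tensor product of these two vectors has zero variation, so for some $\eps\in\cc$
$$\delta(c_\pm,Q_\pm)=\pm2\eps\,(c_\pm,Q_\pm).$$
Set $\dot f_j=\delta f_j-(-1)^j\eps f_j$ and $\dot g_j=\delta g_j-(-1)^j\eps g_j$.
Differentiating (\ref{lin}), we see that the dotted vectors satisfy the same four
relations with the same coefficients. Define an entire matrix function $\Xi(x)$ by
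$\Xi f_0=\dot f_0$, $\Xi f_1=\dot f_1$. Then $\Xi$ also sends $f_{-1},f_2,g_0,g_1$ to their
dotted versions. By (\ref{basic}) and the definition of $g_j$, it follows that
$$\Xi(x+2\pi i)=\Xi(x),\qquad \Xi(x)=\sigma_1\Xi(-x)\sigma_1 .$$

Let $\sigma_3=\operatorname{diag}(1,-1)$. In the strip $0\leqslant\pm\im x\leqslant\pi$ the
matrix $(f_0,f_{\pm1})$ has the form $(\mathrm{Id}+O(e^{-x}))e^{-\Omega\sigma_3}$. Hence
$\Xi=-\delta\mu\sinh x\,\sigma_3+O(1)$ as $\re x\to+\infty$, and by symmetry also as
$\re x\to-\infty$. By Liouville's theorem,
$$\Xi=-\delta\mu\sinh x\,\sigma_3+\Xi_0,\qquad \Xi_0=\mathrm{const}.$$
The matrix of system (\ref{sys}) is $\mca=-W\sigma_3+r\mathbf J$, where
$\mathbf J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Differentiating the
system gives $\Xi'=\mca\Xi-\Xi\mca+\delta\mca$. As $\Xi'=\delta\mca-\delta r\,\mathbf J$,
this becomes
$$-W(\sigma_3\Xi_0-\Xi_0\sigma_3)-2r\,\delta\mu\sinh x\,\sigma_1
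+r(\mathbf J\Xi_0-\Xi_0\mathbf J)+\delta r\,\mathbf J=0 .$$
The coefficient of $\sinh x$ gives $\delta\mu=0$. The coefficient of $\cosh x$ shows that
$\Xi_0$ is diagonal. Then $\mathbf J\Xi_0-\Xi_0\mathbf J$ is a multiple of $\sigma_1$, and so
$\delta r=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{parea}]
By continuity we may assume that $l\notin\zz$. By (\ref{rel}), the point
$(Z_+,Z_-,\Delta)$ lies on the cubic surface
\begin{equation}\label{cubic}
2\Delta(1-Z_+Z_-)+e^{\pi il}Z_+^2+e^{-\pi il}Z_-^2=2\cos\pi l .
\end{equation}
This surface is smooth. Indeed, at a singular point we would have $Z_+Z_-=1$ and
$e^{\pi il}Z_+^2=e^{-\pi il}Z_-^2$, which forces $\cos\pi l=\pm1$. Therefore the residue form
$dZ_+\wedge dZ_-/(1-Z_+Z_-)$ is holomorphic on the surface and vanishes nowhere.

Let $N(\ka)$ be the left-hand side of (\ref{jac}). It is entire, of order at most $\frac12$.
Since $Q=1-Z_+Z_-$, the pull-back of the residue form is
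$(N/Q)\,\frac{d\mu}\mu\wedge d\ka$. By Lemma \ref{imm}, $N/Q$ is holomorphic and non-zero
for $\ka\neq0$. At $\ka=0$ we have $Q=1$ and
$N=-i\mu\im(\bar E\,\partial_\mu E)=-2\pi i$, by (\ref{bes}). So $N/Q$ is an entire function
of order less than one without zeros. Hence it is constant, which proves (\ref{jac}).
Substituting $Z_\pm=r|E|e^{\mp\pi iq}$ and $\ka|E|^2=1-Q$ yields (\ref{area0}).
\end{proof}

\subsection{Monotonicity of the phase}

\begin{proposition}\label{plab}
For fixed $(l,\mu)$ the function $p$ takes each integer value exactly once:
$p=k$ at $\ka=\ga_k^+$ and $p=-j$ at $\ka=\ka_j^-$. Likewise $q=k$ at $\ga_k^-$ and $q=-j$
at $\ka_j^+$.
\end{proposition}

\begin{proof}
By (\ref{real}), $p$ is an integer exactly on the graphs of the functions $\ga_k^+$ and
$\ka_j^-$ of $(l,\mu)$. It is constant on each graph. So it suffices to treat $l=0$, where
$p=q$ and the superscripts may be dropped.

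On the axis $\ka=0$ the function $p$ increases from $0$ to $\infty$. By Proposition
\ref{pzer}, statement 4), each curve $\ga_k(\mu)$ passes from negative to positive values.
It meets the axis only once, because $p$ is constant on it. The curves $\ka_j$ do not meet
the axis, so these crossings are all the points of the axis where $p\in\nn$. Since the
curves $\ga_k$ are ordered, $p(\ga_k)=k$.

For small $\mu$ the interval $(\ga_1,\ka_0)$ contains $0$, so $0<p<1$ on it. As $p(\ka_0)$ is
even, it equals $0$. At each $\ka_j$ the function $\sin\pi p$ changes sign, by (\ref{real})
and Proposition \ref{pzer}, and $p(\ka_j)\equiv j\pmod 2$. By induction $p(\ka_j)=-j$.
\end{proof}

\begin{proposition}\label{pmon}
One has $\partial_\ka p<0$ on $\mch$.
\end{proposition}

\begin{proof}
First let $l\notin\zz$. The real entire functions $F=C_+Q_-$ and $G=C_-Q_+$ have only real
zeros. By Proposition \ref{plab}, between two consecutive zeros of $F$ the function $p$
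goes from an integer $n$ to $n-1$ and stays between them. So $q=p+l$ takes exactly one
integer value there, and it does so once. Thus the zeros of $F$ and $G$ interlace.

These zeros are simple. For the zeros of $Q_\pm$ this follows from Proposition \ref{pzer}.
At $\ka=\ga_k^+$ we have $Q_-\ne0$, and also $Q_+\neq0$ because $q\notin\zz$. Hence
$dp\neq0$ in the $(\mu,\ka)$-plane, by (\ref{area0}). Since $p$ is constant on the graph of
the differentiable function $\ga_k^+(\mu)$, we get $\partial_\ka p\ne0$. So this zero of $F$ is
simple. The case of $\ga_k^-$ is symmetric.

The quotient of two real entire functions of order less than one with real, simple,
interlacing zeros maps the upper half-plane into the upper or the lower half-plane
\cite[Chapter VII, \S1]{Le}. Now
$$\frac GF=\cos\pi l+m\sin\pi l,\qquad m=i\,\frac{E+E^*}{E-E^*},$$
and $m=\cot\pi p$ on the real axis. Between consecutive poles $m$ goes from $-\infty$ to
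$+\infty$. Hence $m$ maps the upper half-plane into itself. By passing to the limit, the
same is true for $l\in\zz$, since $m$ is non-constant there too. Such a function has
positive derivative at its real regular points, and so does $-1/m$. This gives
$\partial_\ka p<0$.
\end{proof}

By Propositions \ref{plab} and \ref{pmon}, $(l,\mu,p)$ are global coordinates on $\mch$, with
range $\rr\times\rr_+\times\rr$. The simple zeros of $Q_-$ are exactly the poles of
$\Gamma(p)$, and $Q_->0$ for $p>0$. Hence $\Gamma(p)Q_-$ is analytic and positive, and so is
$\Gamma(q)Q_+$. Thus $t$ is analytic on $\mch$, and (\ref{area0}) gives (\ref{area}). The
volume formula follows from (\ref{par}). By (\ref{rel}) and (\ref{real}),
\begin{equation}\label{trace2}
\Delta=\cos\pi l+2(Q^{-1}-1)\sin\pi p\sin\pi q
\end{equation}
wherever $Q\neq0$. The reflection formula for $\Gamma$ turns this into (\ref{trace}). This
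proves statements 2) and 3) of Theorem \ref{main}.

Call a curve $\{p=\mathrm{const},\ q=\mathrm{const}\}$ in $\mch$ a {\it level curve}. It is
parametrized by $\mu\in\rr_+$. Along it (\ref{area}) reads
\begin{equation}\label{tmu}
\mu\,\frac{dt}{d\mu}=\frac2{|\partial_\ka p|}>0 .
\end{equation}
Therefore $(p,q,t)$ is a diffeomorphism of $\mch$ onto its image. By (\ref{real}), $\ka>0$
if and only if $Q<1$. It remains to find the interval $(t_-,t_+)$ covered by $t$ on each
level curve.

\subsection{The image}

By symmetry we assume that $l\geqslant0$.

\medskip
{\bf Claim 1.} {\it On every level curve $t_+=+\infty$.}

\begin{proof}
On the curve $\ga_k^+\leqslant\ka\leqslant\ka_j^-$ for some fixed $j,k$. So $\ka/\mu^2\to1$ as
$\mu\to\infty$, by Proposition \ref{pzer}. For large $\mu$ all the factors in (\ref{prod})
have modulus at most one, and the first factor tends to zero. Hence $Q_\pm\to0$. If $\ka$ is
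a zero of $Q_\pm$, we also get $|\partial_\ka Q_\pm|\leqslant1/\ka\to0$.

For $p=-j$ one has $\Gamma(p)Q_-=|\partial_\ka Q_-|/(j!\,|\partial_\ka p|)$, and similarly for
$q$. Therefore $e^{-t}|\partial_\ka p|^d\to0$, where $d\in\{0,1,2\}$ is the number of
non-positive integers among $p,q$. If $t$ were bounded from above, we would have $d>0$ and
$\partial_\ka p\to0$. But then (\ref{tmu}) would give $t\to+\infty$.
\end{proof}

{\bf Claim 2.} {\it If $p>0$, then $t_-=-\infty$.}

\begin{proof}
Since $p(l,\mu,0)\to0$ as $\mu\to0$, on the curve $\ka<0$ for small $\mu$. There
$Q_\pm>1$, and $Q$ increases as $\mu$ decreases. Suppose that $t_-$ is finite. Then $Q$ tends
to a finite limit greater than one, and $Q_-$ is bounded. By (\ref{prod}) and (\ref{real}),
$$Q\geqslant1+|\ka|\sum_j\Big(\frac1{\ka_j^+}+\frac1{\ka_j^-}\Big)
=1+\pi^2|\ka|\,|H_l^{(1)}(2\mu)|^2 .$$
Hence $\ka\to0$, and $|E|^2=(Q-1)/|\ka|\to\infty$. On the other hand, by Lemma \ref{small}
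the quantity $|E|\sin\pi p=C_+Q_-$ is bounded and non-zero for small $\mu$. This is
impossible, since $p$ is constant.
\end{proof}

{\bf Claim 3.} {\it Let $l>0$. Consider a sequence of points with $\mu\to0$ and
$0<r\leqslant l/2+\mu$, on which $p$ stays in a compact subset of $(-\infty,1)$. If $t$ is
bounded from below on it, then $E\to0$.}

\begin{proof}
Here $q>0$ and $C_+\neq0$, by Propositions \ref{pzer} and \ref{plab}. By (\ref{real}),
$$e^{-t}=\frac{\pi\,\Gamma(q)}{\Gamma(1-p)}\cdot\frac{Q_+}{C_+}\cdot|E| .$$
The first factor is bounded away from zero, and $Q_+/|C_+|\to\infty$ by Lemma \ref{small}.
\end{proof}

Now consider a level curve with $p\leqslant0$. On it $\ka>0$, so $Q<1$. Also
$\limsup_{\mu\to0}\ka\leqslant l^2/4$, by Proposition \ref{pzer}. Call the curve {\it inner}
if it contains points with $r\leqslant l/2+\mu$ and arbitrarily small $\mu$, and {\it outer}
otherwise. By Proposition \ref{pzer}, statement 3), one has $0<q<1$ at the points with
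$r=l/2+\mu$. Hence the curves with $q\geqslant1$ are inner, and those with $q\leqslant0$ are
outer. In particular, for $l=0$ all curves with $p\leqslant0$ are outer.

On an inner curve Claim 3 shows that either $t_-=-\infty$, or $Q\to1$ as $t\to t_-$. In both
cases $t$ covers exactly the set $\{Q<1\}$.

On an outer curve $\ka\to l^2/4$ as $\mu\to0$. The half-trace is continuous up to $\mu=0$,
where it equals $\cos\pi\sqrt{l^2-4\ka}$. So $\Delta\to1$. Since $p,q<1$, the function
$\Delta$ increases with $t$. Hence $t$ covers exactly the set $\{\Delta>1\}$.

It remains to treat $l>0$ and $0<q<1$. If $l$ is an even integer, then $Q>0$, and the
conditions $Q<1$ and $\Delta>1$ coincide by (\ref{trace2}). Otherwise let $\mu\to0$ along the
curve $r=l/2+\mu$. On it $-l<p<1-l$ and $\Delta\to1\ne\cos\pi l$. By (\ref{trace2}), $E$ does
not tend to zero along any subsequence. So $t\to-\infty$ by Claim 3. Then (\ref{trace}) gives
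$\cos\pi(2q-l)\to1$, that is, $q\to\{l/2\}$. Since $q$ decreases in $\ka$, the level curves
with $q>\{l/2\}$ are inner, and those with $q<\{l/2\}$ are outer. For $q=\{l/2\}$ one has
$\Gamma(p)<0$ and $\cos\pi(p+q)=1$, so both conditions hold for all $t$.

Thus the image is $\mcd$. Theorem \ref{main} is proved.

\section{Phase-lock areas. Proofs of Theorems \ref{parq}, \ref{evol} and Corollary \ref{vol}}

\begin{proof}[Proof of Theorem \ref{parq}]
The image of $\mch_+$ is open, and it meets each line $(p,q)=\mathrm{const}$ in an interval
unbounded from above. So $T_{jk}$ and $K_{jk}$ are non-empty and connected. The sign of
$\Gamma(1-p)$ on $I_j$ is $(-1)^j$. Hence on $T_{jk}$
$$(-1)^n\Delta=\cos\pi(p+q-n)+\frac{2\pi^2e^t}{|\Gamma(1-p)\Gamma(1-q)|}>-1 .$$
By (\ref{floq}), $\rho$ does not take the values $n\pm1$ on the tile. The level curve
$(p,q)=(j+\frac12,k+\frac12)$ crosses the plane $\ka=0$, where $\rho=l=n$. By continuity,
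$|\rho-n|<1$ on $T_{jk}$. Now $\rho=n$ if and only if $(-1)^n\Delta\geqslant1$, and this is
(\ref{lock}).

A point where (\ref{lock}) is an equality is not interior to $L_n$, since $t$ can be
decreased. The complement of the tiles consists of the walls $p\in\nn$ and $q\in\nn$, on which
$\Delta=\cos\pi l$. Points with $l\notin\zz$, and hence with $\rho\notin\zz$, are dense in the
walls. So the walls contain no interior points of phase-lock areas. This proves 2).

By (\ref{mon}) and Proposition \ref{plab}, the monodromy is $\pm\mathrm{Id}$ if and only if
$p,q\in\nn$. For $l\in\nn$, the points of $\mch_+$ on the spectral curve are the boundary
points of the areas $L_n(\omega)$ with $n\equiv l\pmod2$ that are not constrictions
\cite[Theorem 1.15]{BG}. Equivalently, $\Delta=(-1)^l$ and the monodromy is not scalar. By
(\ref{rel}) this means that exactly one of $C_\pm$ vanishes, that is, $q\in\nn$ and
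$p\leqslant0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{evol}]
The upper domain is $\{0<\ka<\min\ka_0^\pm\}$. On it $\partial_\ka h>0$ by (\ref{prod}), and
$$-\log Q_+=\sum_{m\geqslant1}\frac{\ka^m}m\operatorname{Tr}(D^*D)^{-m}.$$
The operator $D^{-1}$ is Hilbert--Schmidt, with kernel $e^{\Omega(y)-\Omega(x)}$ for $y<x$ and
$0$ for $y>x$. This kernel is positive for $y<x$ and strictly decreasing in $\mu$. Hence all
the traces strictly decrease in $\mu$. The same holds for $Q_-$. So $h$ strictly decreases in
$\mu$, and $\ka_0^\pm$ increase with $\mu$. Since $\ka_0^\pm\to\infty$, the vertical sections of
$\mcu_\omega$ are rays. By (\ref{area0}) and Proposition \ref{pmon},
$$\partial_\mu p\;\partial_\ka h=\frac2\mu+\partial_\ka p\;\partial_\mu h>0 .$$
Thus $\partial_\mu p>0$ on $\mcu$, and $(p,q)$ is a local diffeomorphism on $\mcu_\omega$.

Take a level curve with $p,q>0$. On its part in $\mcu$ the function $h$ increases with $\mu$
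from $0$ to $\infty$. There $d\ka/d\mu=-\partial_\mu p/\partial_\ka p>0$. Moreover $\ka\to0$ as
$h\to0$, and $\ka\to\infty$ as $\mu\to\infty$. So the curve meets each slice $\mcu_\omega$
exactly once. This proves 1) and the assertion on $h_\omega$ in 3). Statement 4) holds because,
at fixed $l$ and $\ka$, the function $p$ increases and $h$ decreases with $\mu$.

Put $S_\pm=\sin\frac\pi2(q'\pm p')$. Then $\sin\pi p'\sin\pi q'=S_+^2-S_-^2>0$, and
(\ref{trace2}) gives
\begin{equation}\label{spm}
(-1)^{k-j}\Delta-1=2e^h(S_+^2-S_-^2)-2S_+^2 .
\end{equation}
This is non-negative exactly when (\ref{lens}) holds. This proves 2) and the rest of 3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{vol}]
By Theorem \ref{main} the measure is $dp\,dq\,dh$. By (\ref{spm}) the set in question is given
by $0<h<\log\big(S_+^2/(\sin\pi p'\sin\pi q')\big)$. One has
$$\log S_+^2=-2\log2-2\sum_{m\geqslant1}\frac{\cos\pi m(p'+q')}m .$$
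The integral of $\cos\pi m(p'+q')$ over the unit square is $-4/(\pi m)^2$ for odd $m$ and $0$
for even $m$. Also $\int_0^1\log\sin\pi y\,dy=-\log2$. So the volume is
$8\pi^{-2}\sum_{m\text{ odd}}m^{-3}=7\zeta(3)/\pi^2$.
\end{proof}

\section{The Poincar\'e map. Proof of Theorem \ref{self}}

\subsection{First integrals}

For $\Phi=e^{i\theta}$ and $x=i\tau$ the extended model becomes the Riccati equation
$\partial_x\Phi=F$, where
$$F=\frac s2e^x(\Phi+\xi)+\nu\Phi+\frac a2(1+\Phi^2)+\frac s2e^{-x}(\Phi+\xi\Phi^2).$$
For $\xi=0$ it is the equation for $v/u$ in (\ref{sys}). Let us recall why (\ref{iso}) is
isomonodromic \cite[Theorem 6.6]{BiG}. Set
$$G=\frac12e^x(\Phi+\xi)-\frac a{2s}(1-\Phi^2)-\frac12e^{-x}(\Phi+\xi\Phi^2).$$
Direct substitution shows that along solutions of (\ref{iso})
$$F_s-G_x+F_\Phi G-G_\Phi F=0 .$$
So the equations $\partial_x\Phi=F$ and $\partial_s\Phi=G$ are compatible. Both are invariant
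under $(x,\Phi)\mapsto(-x,1/\Phi)$.

Let $\Phi_j$ be the projectivized subdominant solution on the ray $\im x=\pi j$,
$\re x\to+\infty$. It tends to $-\xi$ for even $j$ and to $\infty$ for odd $j$, and for $\xi=0$
it is the direction of $f_j$. For even $j$ the difference $\eta=\partial_s\Phi_j-G(\Phi_j)$
satisfies $\partial_x\eta=F_\Phi\eta$, with $F_\Phi\sim\frac s2e^x$. Since $\eta=O(e^x)$ on the
ray, $\eta=0$. For odd $j$ the same argument applies in the chart $1/\Phi$. Thus all the
$\Phi_j(x)$ and $1/\Phi_{-j}(-x)$ solve the Riccati equation $\partial_s\Phi=G$, and their
cross-ratios do not depend on $s$. For $\xi=0$ the quantities
$$Q=\frac{[f_0,g_0][g_1,f_1]}{[f_0,f_1][g_1,g_0]},\qquad
e^{2\pi iq}=\frac{[f_0,g_{-1}][g_1,g_0]}{[f_0,g_1][g_{-1},g_0]}$$
are such cross-ratios, and they are even in $r$. We have proved the following.

\begin{lemma}\label{inv}
Wherever $\mcp$ is defined, it preserves $l$, $Q$ and $q\bmod\zz$.
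\end{lemma}

The zeros of $\xi$ on a non-zero solution of (\ref{iso}) are simple. Hence the domain of
$\mcp$ is open, and $\mcp$ is continuous on it.

\subsection{The domain of the Poincar\'e map}

\begin{lemma}
The map $\mcp$ is not defined outside $\mcu$.
\end{lemma}

\begin{proof}
Suppose that $\mcp$ is defined at a point with $q\leqslant0$, that is, with
$\ka\geqslant\ka_0^+$. For real $x$ write $\Phi_0=\tan\vartheta$, where
$\vartheta(+\infty)=-\arctan\xi$. The number $\vartheta(0)$ depends continuously on $s$. At $s_0$
it is at most $-\frac\pi4$, by (\ref{pruf}). For $x=0$ one has
$G=\frac12(\xi-\frac as)(1-\Phi^2)$, so the value $\Phi=-1$ is invariant. Hence
$\vartheta(0)\leqslant-\frac\pi4$ at $s_1$ as well. But at $s_1$ we have $\xi=0$ and $r<0$, so
$\vartheta(0)>0$ by (\ref{pruf}). This is a contradiction.

If $p\leqslant0$, write $-1/\Phi_1=\tan\vartheta$ on the line $\im x=\pi$, with
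$\vartheta=0$ at $+\infty$. For $\xi=0$ this is the angle from (\ref{pruf}) for the system with
$-l$. At $x=\pi i$ one has $G=-\frac12(\xi+\frac as)(1-\Phi^2)$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{self}]
Fix $l$. By Theorem \ref{main}, the slice $\mcu^l$ of $\mcu$ is connected, and the translation
$\mathcal S:(p,q,h)\mapsto(p+1,q+1,h)$ is a continuous map of $\mcu^l$ to itself. Let
$\mathcal V\subset\mcu^l$ be the set where $\mcp$ is defined and equals $\mathcal S$. It is open,
by Lemma \ref{inv} and Theorem \ref{main}. We show that it is non-empty and closed in $\mcu^l$.

Fix $s_0$ and let $a_0\to0$. Then $(\xi,a)/a_0$ tends to a solution of the linearization of
(\ref{iso}), whose first component satisfies Bessel's equation of order $l$; this limit was
used in \cite{G23}. Between consecutive zeros of a real solution of Bessel's equation the
argument of $H_l^{(1)}$ increases by $\pi$. So for small $a_0$ the map $\mcp$ is defined, and it
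increases $q$ by a number close to one. By Lemma \ref{inv} this number is one, and $h$ is
preserved. Thus $\mathcal V\neq\emptyset$.

Now let $X_m\in\mathcal V$ and $X_m\to X\in\mcu^l$. The return times of the $X_m$ converge to the
$s$-coordinate $s_1$ of $\mathcal S(X)$. So on the corresponding arcs of solutions $s$ stays in a
compact subset of $\rr_+$. We claim that $\xi$ and $a$ are uniformly bounded on these arcs.

On each arc $\xi\geqslant0$. On the line $\xi=1$ one has $s\xi'=-l$, so this line is either
invariant or crossed in one direction only. Since the arc returns to $\xi=0$, we get $\xi<1$.
Next, (\ref{iso}) implies
$$\frac d{ds}\big(a^2-\nu^2+s^2\xi^2\big)=2s\xi^2 .$$
Hence $a^2-\nu^2$ is uniformly bounded. As $\nu/a=\xi+l/a$, it follows that $\xi$ is close to
one wherever $|a|$ is large. So there is a constant $a_*$, greater than all the initial values
of $a$, such that on the arcs
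$$|a|\geqslant a_*\quad\Longrightarrow\quad\xi\geqslant\tfrac12\ \text{ and }\ \frac{da}{ds}>0 .$$
An arc therefore cannot reach $a=-a_*$. If it reached $a=a_*$, it would stay in
$\{a\geqslant a_*\}$ and could not return to $\xi=0$. Thus $|a|<a_*$, as claimed.

Consequently the solution through $X$ exists on $[s_0,s_1]$, and it has $\xi\geqslant0$ and
$\xi(s_1)=0$. The zeros of $\xi$ being simple, $s_1$ is the first zero after $s_0$. So $\mcp$ is
defined at $X$, and $\mcp(X)=\mathcal S(X)$ by continuity. Hence $\mathcal V=\mcu^l$.

The remaining assertions follow from Theorem \ref{parq} and formula (\ref{spm}), whose right-hand
side depends only on $p'$, $q'$ and $h$.
\end{proof}

\section{Some open problems}

Theorems \ref{main} and \ref{parq} cover the whole parameter space, while the chart of Theorem
\ref{evol} is constructed only on $\mcu_\omega$.

{\bf Question 1.} Describe the critical set of the map $(B,A)\mapsto(p,q)$ at fixed $\omega$
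outside $\mcu_\omega$.

{\bf Question 2.} Does the boundary of the set (\ref{lens}) have exactly one local extremum of
$B$ on each side of the diagonal, for all $\omega$ and all $j,k\geqslant1$?

{\bf Question 3.} Is there an analogue of Theorem \ref{main} for the flows on the torus associated
in \cite{AG} with general Heun equations?

\end{document}
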